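\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\V{{\mathbb V}}
\def\xx{{\bf x}}
\def\uu{{\bf u}}
\def\bb{{\bf b}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\cH{{\mathcal H}}
\def\PG{{\rm PG}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Full classification of bent and generalized bent functions in two variables in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known characterizations of generalized bent (gbent) functions reduce them to bent functions, which remain unclassified. We determine all bent functions from $\F_p^2$ to $\F_p$ for every sufficiently large prime $p$. Up to equivalence they are the elliptic quadratic form, the Maiorana-McFarland functions, the functions in Carlet's class $\mathcal D_0$, the spread functions, and one further function, which is regular but is not affine on any line. In particular their number is $(1+o(1))(p+1)\,p!\,p^p$. The classification extends to gbent functions from $\F_p^2$ to $\Z_{p^k}$ for all $k$. The main step is to show that the graph of a regular bent function is a signed sum of about $p$ lines of $\PG(3,p)$.
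\end{abstract}

\section{Introduction}

Let $p$ be a prime, $\V_n=\F_p^n$, $q=p^k$, $\zeta_q=e^{2\pi i/q}$ and $\zeta=\zeta_p$. A function $f:\V_n\to\Z_q$ is {\it generalized bent} ({\it gbent}) if
\[ \cH_f(\uu)=\sum_{\xx\in\V_n}\zeta_q^{f(\xx)}\zeta^{-\uu\cdot\xx} \]
has modulus $p^{n/2}$ for every $\uu\in\V_n$. When $q=p$ we write $\cW_f$ for $\cH_f$ and call $f$ {\it bent} \cite{ksw}. Bent functions are exactly the functions whose graphs are relative difference sets in $\V_n\times\F_p$. Two functions with values in $\F_p$ are {\it equivalent} if one arises from the other by an invertible affine change of variables, multiplication by a nonzero constant, and addition of an affine function.

Hod\v zi\'c, Meidl and Pasalic \cite{hmp} characterized gbent functions for $p=2$ as certain affine spaces of bent or semi-bent functions. A corresponding result for odd $p$ is in \cite{mes}. These results lead back to the basic question of the subject, namely which bent functions exist. For $n=1$ all bent functions are quadratic, by the theorem of Gluck, Hiramine, and R\'onyai and Sz\H onyi \cite{gl,hi,rs}. For $n\ge2$, complete answers have to our knowledge been available for only finitely many pairs $(p,n)$, mostly by computer; see for instance the enumeration in \cite{ll}. In general there are restrictions on the degree \cite{hou,bb} and on the value distribution \cite{ny,kp}, and there are many constructions.

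In this paper we settle the case $n=2$ for all sufficiently large $p$. Let $\delta$ be the indicator function of $0\in\F_p$, let $\nu$ be a fixed nonsquare, let $\sigma$ range over the permutations of $\F_p$, and let $g$ range over all functions from $\F_p$ to $\F_p$. We prove (Theorem \ref{main}) that every bent function on $\V_2$ is equivalent to one of
\begin{align*}
{\rm (E)}\quad & x^2-\nu y^2,\\
{\rm (M)}\quad & x\sigma(y)+g(y),\\
{\rm (D)}\quad & x\sigma(y)+\delta(x),\\
{\rm (S)}\quad & \sigma(x/y)\ \mbox{ for } y\neq0,\quad 0\ \mbox{ for } y=0,\\
{\rm (X)}\quad & xy+(y-1)\delta(x)-y\,\delta(x-1)+x\,\delta(y)+(1-x)\delta(y-1).
\end{align*}
Here (M) is the Maiorana-McFarland class \cite{ksw}, (D) is the $p$-ary form of Carlet's class $\mathcal D_0$ \cite{ca,msg}, and (S) comes from the Desarguesian spread \cite{ny,lilu}. We have not seen the function (X) in the literature. As consequences we obtain the asymptotic number of bent functions in two variables, and a description of all gbent functions from $\V_2$ to $\Z_{p^k}$. The proof gives no explicit bound for $p$, and we do not know whether the list is complete for small primes.

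We view the graph of a regular bent function as a word of weight $p^2+1$ in the code spanned by the lines of $\PG(3,p)$. The closest earlier results on such objects decompose small minihypers \cite{gs} and codewords of small weight \cite{ad} into lines. They do not reach weight $p^2$, where surfaces have to be taken into account. Our argument uses differentiation of vanishing polynomials, as in the work of Guth and Katz \cite{gk}, the Cayley-Bacharach principle, the tangency argument of St\"ohr and Voloch \cite{sv}, and the monodromy of line sections of plane curves, as in \cite{en}. The use of Segre's theorem in Proposition \ref{sign} follows Gluck's treatment of $n=1$.

The paper has the following structure. Section \ref{prel} contains auxiliary results and disposes of the non-regular case. In Section \ref{wts} we express regular bentness as a condition on a weight in $\PG(3,p)$. In Section \ref{lines} we decompose this weight into lines, and in Section \ref{class} we deduce the classification. Gbent functions are treated in Section \ref{gb}.

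\section{Preliminaries}\label{prel}

From now on $p$ is odd and $n=2$. The prime $p$ is totally ramified in $\Q(\zeta_q)$, so by Kronecker's theorem every $\alpha\in\Z[\zeta_q]$ with $|\alpha|=p$ has the form $\pm p\zeta_q^j$. Hence a bent function satisfies
\[ \cW_f(\uu)=p\,\epsilon(\uu)\zeta^{f^*(\uu)},\qquad \epsilon(\uu)=\pm1. \]
The function $f^*$ is the {\it dual} of $f$, and $f$ is {\it regular} if $\epsilon$ is identically $1$. For $X\subseteq\V_2$ put $\cW_{f,X}(\uu)=\sum_{\xx\in X}\zeta^{f(\xx)-\uu\cdot\xx}$.

\begin{lemma}\label{count}
Suppose that $\cW_{f,X}(\uu)=p\,\epsilon_X(\uu)\zeta^{f^*(\uu)}$ with $\epsilon_X(\uu)\in\{0,\pm1\}$ for all $\uu$. Let $\ell$ be the line $\bb\cdot\xx=s$, where $\bb\ne0$. Then the number of $\xx\in X\cap\ell$ with $f(\xx)=\uu\cdot\xx+c$ is
\begin{equation}\label{cnt}
\frac{|X\cap\ell|}{p}+\sum_{\lambda\in\F_p}\epsilon_X(\uu+\lambda\bb)\Big(\delta\big(f^*(\uu+\lambda\bb)-c+\lambda s\big)-\frac1p\Big).
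\end{equation}
\end{lemma}
\begin{proof}
The number equals $p^{-2}\sum_{t,\mu\in\F_p}\sum_{\xx\in X}\zeta^{t(f(\xx)-\uu\cdot\xx-c)-\mu(\bb\cdot\xx-s)}$. The terms with $t=0$ give $|X\cap\ell|/p$. For $t\ne0$ write $\mu=t\lambda$. Applying the automorphism $\zeta\mapsto\zeta^t$ to the hypothesis, we see that the sum over $\xx$ is $p\,\epsilon_X(\uu+\lambda\bb)\zeta^{t(f^*(\uu+\lambda\bb)-c+\lambda s)}$. Summation over $t\neq0$ and $\lambda$ gives (\ref{cnt}).
\end{proof}

\begin{proposition}\label{sign}
If $f:\V_2\to\F_p$ is bent, then $\epsilon$ is constant. If $\epsilon=-1$ and $p\ge5$, then $f$ is equivalent to {\rm (E)}.
\end{proposition}
\begin{proof}
Take $X=\V_2$. Since (\ref{cnt}) is an integer, the sum of $\epsilon$ over any line is divisible by $p$. This sum is odd, so it is $\pm p$. Thus $\epsilon$ is constant.

Let $\epsilon=-1$. Then (\ref{cnt}) equals $2-|\{\lambda: f^*(\uu+\lambda\bb)=c-\lambda s\}|$, and it is nonnegative. So the graph of $\lambda\mapsto f^*(\uu+\lambda\bb)$, together with the vertical point at infinity, is a set of $p+1$ points no three of which are collinear. By Segre's theorem \cite{se} such a set is a conic. It is tangent to the line at infinity, so $f^*$ is quadratic on every line. In particular $f^*$ has degree at most $2$ in each variable, and total degree at most $4$. A leading form of degree $3$ or $4$ would vanish in all $p+1$ directions, which is impossible. Hence $f^*$ is quadratic, and so is $f$ by Fourier inversion. Since $xy$ is regular, $f$ is equivalent to (E).
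\end{proof}

We shall use two facts from algebraic geometry. The first is the classical theorem that planes and smooth quadrics are the only doubly ruled surfaces, in the following form (see \cite{ko}).

\begin{lemma}\label{ruled}
Let $S$ be an irreducible surface of degree at most $K$ in ${\mathbb P}^3$ over $\overline\F_p$, where $p>K$. If $S$ is neither a plane nor a smooth quadric, then the points lying on two lines of $S$ are contained in a curve of degree $O_K(1)$. In particular $O_K(p)$ of them are $\F_p$-rational.
\end{lemma}

The second says that the lines missing a plane curve are evenly distributed.

\begin{lemma}\label{cheb}
Let $C$ be a union of absolutely irreducible plane curves over $\F_p$, each of degree at least $2$, of total degree at most $K$. Let $\ell_1\ne\ell_2$ be lines of $\PG(2,p)$, and let $M_i\subseteq\ell_i$. Then at least $3^{-K}|M_1||M_2|-O_K(p^{15/8})$ of the lines joining a point of $M_1\setminus\ell_2$ to a point of $M_2\setminus\ell_1$ contain no rational point of $C$.
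\end{lemma}
\begin{proof}
We may assume $p>K$. Then every component $C_i$ is reflexive. So the dual curves $C_i^*$ are distinct and are not lines, and a general tangent of $C_i$ has a single point of contact, of order two. Let $d_i=\deg C_i$. The intersection points of $C_i$ with a variable line define a cover of the dual plane with geometric monodromy group $S_{d_i}$ \cite{bh}. It is branched only along $C_i^*$ and along lines, and its inertia along $C_i^*$ is generated by a transposition.

Identify $(a,b)\in(\ell_1\setminus\ell_2)\times(\ell_2\setminus\ell_1)$ with the line $ab$. Over the space of quadruples $(a,a',b,b')$, consider the covers attached to all components $C_i$ and all four lines $ab,ab',a'b,a'b'$. Their joint geometric monodromy group is a subgroup of $\prod_iS_{d_i}^4$ which maps onto each factor. The equation of the divisor $ab\in C_i^*$ involves both $a$ and $b$, so exactly one of the covers is ramified along it. The same holds for the other three lines. Hence the group contains a transposition from each factor, and by conjugation it is the whole product.

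Let $\rho\ge3^{-K}$ be the proportion of elements of $\prod_iS_{d_i}$ without a fixed point. Put $h(a,b)=1-\rho$ if $ab$ contains no rational point of $C$, and $h(a,b)=-\rho$ otherwise. By the Chebotarev theorem for varieties over finite fields (see \cite{en}), the Frobenius elements are equidistributed in the monodromy group, with relative error $O_K(p^{-1/2})$. Therefore
\[ \sum_{a,a',b,b'}h(a,b)h(a,b')h(a',b)h(a',b')=O_K(p^{7/2}). \]
Two applications of the Cauchy-Schwarz inequality show that the sum of $h$ over any product set is $O_K(p^{15/8})$.
\end{proof}

\section{Bent conditions in terms of weights in $\PG(3,p)$}\label{wts}

A {\it weight} is an integer-valued function $w$ on the points of $\PG(3,p)$. We write $w(Y)$ for its sum over a set $Y$, and $\|w\|=\sum_P|w(P)|$. For an integer-valued function $w^*$ on the planes, and a point or line $Z$, let $w^*(Z)$ be the sum of $w^*$ over the planes containing $Z$. We call $w$ {\it admissible}, with {\it dual} $w^*$, if
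\begin{equation}\label{adm}
w(L)=w^*(L)\qquad\mbox{for every line } L.
\end{equation}
The admissible weights form a group. The indicator $1_L$ of a line is admissible, and its dual is the indicator of the planes containing $L$.

\begin{lemma}\label{basic}
Let $w$ be admissible and $m=\sum_Pw(P)$.
\begin{itemize}
\item[(i)] $\sum_\pi w^*(\pi)=m$ and $\sum_Pw(P)(w(P)-1)=\sum_\pi w^*(\pi)(w^*(\pi)-1)$.
\item[(ii)] For every point $P$ and every plane $\pi$,
\[ w^*(P)=p\,w(P)+\frac m{p+1},\qquad w(\pi)=p\,w^*(\pi)+\frac m{p+1}. \]
In particular the dual is unique.
\item[(iii)] For every line $L$ there is a real $c$ with $\sum_{P\in L}|w(P)-c|\le\|w^*\|/p$.
\item[(iv)] In every affine chart $\F_p^3$ we have $\sum_{P\in\F_p^3}w(P)F(P)=0$ in $\F_p$ for all polynomials $F$ of degree at most $p-2$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), sum (\ref{adm}) and its square over all lines. For (ii), sum (\ref{adm}) over the lines through $P$, or over the lines in $\pi$. For (iii), apply the first formula of (ii) to the points of $L$. The planes containing $L$ contribute a constant, and every other plane occurs for exactly one point.

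By (ii), $w(\pi)\equiv m\pmod p$ for all $\pi$. Thus $\sum_Pw(P)\lambda(P)^{p-1}=0$ in $\F_p$ for every linear form $\lambda$. These powers span the forms of degree $p-1$, since the multinomial coefficients are nonzero modulo $p$. Homogenizing $F$ to degree $p-1$ gives a form vanishing at infinity, and (iv) follows.
\end{proof}

Let $f$ be a regular bent function, and let $D\subset\F_p^3$ be its graph $z=f(x,y)$. Denote by $\pi_\infty$ the plane at infinity and by $P_\infty$ the point at infinity of the $z$-axis. Affine lines and planes through $P_\infty$ are {\it vertical}. The $p^2$ planes $z=\uu\cdot\xx+f^*(\uu)$ are called {\it special}.

\begin{proposition}\label{w0}
The weight $w_0=1_D-1_{\{P_\infty\}}$ is admissible. Its dual is $1$ on the special planes, $-1$ on $\pi_\infty$, and $0$ elsewhere.
\end{proposition}
\begin{proof}
For a non-vertical affine line, (\ref{adm}) is Lemma \ref{count} with $X=\V_2$. For a vertical line both sides are $0$. For a line at infinity through $P_\infty$ both sides are $-1$. Any other line at infinity lies in $\pi_\infty$ and in exactly one special plane, so both sides are $0$.
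\end{proof}

By Lemma \ref{basic}(ii), every plane contains at most $2p-1$ points of $D$. Every point lies on at most $2p-1$ special planes, with equality for the points of $D$. We call a line {\it $\alpha$-rich} if it contains at least $\alpha p$ points of $D$.

\begin{lemma}\label{rich}
Fix $\alpha>0$ and let $p$ be large. The number of $\alpha$-rich lines through a point, or in a plane, is $O_\alpha(1)$. It is at most $2$ if $\alpha\ge0.9$.
\end{lemma}
\begin{proof}
Any $j$ such lines cover at least $j\alpha p-\binom j2$ points of $D$. By Proposition \ref{w0}, at least $j\alpha p-\binom j2$ special planes contain one of them. Compare these numbers with $2p-1$, taking $j=\lceil3/\alpha\rceil$ for the first statement and $j=3$ for the second.
\end{proof}

\section{The graph of a bent function as a sum of lines}\label{lines}

In this section $p$ is sufficiently large. We first show that an admissible weight of size $O(p^2)$ is nearly constant on some line of its support, unless the support is algebraic in one of two specified ways.

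\subsection{Lines in the support of an admissible weight}

\begin{proposition}\label{tri}
There are absolute constants $K_0$ and $\beta>0$ with the following property. Let $w\neq0$ be admissible, with $\|w\|\le2p^2$, $\|w^*\|\le3p^2$ and $|w(P)|<p/2$ for all $P$. Then one of the following holds.
\begin{itemize}
\item[(a)] On some line, $w$ takes the same nonzero value at $0.99p$ or more points.
\item[(b)] Some absolutely irreducible curve of degree $e\ge p$ contains at least $0.99pe$ points of $\supp w$.
\item[(c)] $\|w\|\ge\beta p^2$, and $\supp w$ lies on a surface of degree at most $K_0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\gamma=10^{-3}$, $\beta=\gamma^2/1536$ and $K=2/\beta$. Let $S$ be the union of the $\F_p$-irreducible surfaces of degree at most $K$ which contain at least $\beta p^2$ points of $\supp w$. Two of them share $O(p)$ rational points, so there are at most $3/\beta$ of them, and $\deg S\le K_0:=3K/\beta$. If $\supp w\subseteq S$, then (c) holds.

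Otherwise choose an affine chart containing a point of $\supp w\setminus S$. Let $v_0:\F_p^3\to\F_p$ be the product of $w$ and an equation of $S$ (which is $1$ if $S$ is empty). Then $v_0\ne0$. We multiply it by further polynomials, in order to move its support first to a surface and then to a curve.

{\it Step 1: a surface.} Given $v_i\ne0$, let $F$ be a nonzero polynomial of least degree $k_i$ vanishing on $\supp v_i$. A count of coefficients gives $k_0\le3p^{2/3}$. Let $G$ be an irreducible factor of $F$, let $G'$ be a nonzero partial derivative of $G$, and put $v_{i+1}=(F/G)G'v_i$. The multiplier has degree less than $k_i$, so $v_{i+1}\neq0$. On $\supp v_{i+1}$ we have $G=0$ and $G'\ne0$. We stop at the first $i$ with $k_{i+1}>k_i/2$. The degrees of the multipliers add up to at most $2k_0$.

Write $v=v_{i+1}$, $Y=\supp v$ and $k=\deg G$, and name the coordinates so that $G'=G_z$. Since $Y$ is disjoint from $S$, either $k>K$ or $|Y|<\beta p^2$. In both cases
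\begin{equation}\label{Y}
|Y|<k\beta p^2.
\end{equation}
No nonzero polynomial of degree less than $k_{i+1}$ vanishes on $Y$, and $k/2<k_{i+1}\le k$. Hence there are a set $Y_0\subseteq Y$ of at least $k^3/48$ points and polynomials $U_a$, $a\in Y_0$, of degree less than $k$, such that $U_a(a)=1$ and $U_a$ vanishes on $Y_0\setminus\{a\}$.

{\it Step 2: a curve.} Let $j=\lfloor\gamma p/(2k)\rfloor\ge\gamma p/(4k)$, and consider the polynomials
\[ U_a^j\,(x-x_a)^r(y-y_a)^s,\qquad a\in Y_0,\quad r+s<j. \]
They have degree at most $jk$, and their number is at least $k^3j^2/96\ge k\beta p^2$. By (\ref{Y}), a nontrivial linear combination $U$ of them vanishes on $Y$. Let $a$ be a point which occurs in this combination. The functions $x-x_a$ and $y-y_a$ are local parameters at $a$ on the surface $G=0$. The terms belonging to other points vanish at $a$ to order at least $j$. So the restriction of $U$ to the surface has order less than $j$ at $a$.

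On the surface, the derivations
\[ \theta_1=G_z\partial_x-G_x\partial_z,\qquad \theta_2=G_z\partial_y-G_y\partial_z \]
are unit multiples of the partial derivatives with respect to the local parameters. As $j<p$, some product of fewer than $j$ of them takes $U$ to a polynomial which does not vanish on all of $Y$. Take a shortest such product and write the result as $J=\theta H$, with $\theta\in\{\theta_1,\theta_2\}$. Then $H$ vanishes on $Y$, and both $H$ and $J$ have degree at most $\gamma p$. Moreover $G$ does not divide $H$, and $J$ is, up to sign, a minor of the Jacobian matrix of $(G,H)$.

Thus $G=H=0$ defines a complete intersection curve $\Gamma\subset{\mathbb P}^3$. The support $Y'$ of $v'=Jv$ is nonempty and consists of smooth points of $\Gamma$. The function $v'$ is the product of $w$ and a polynomial of degree at most $2\gamma p-2$. By Lemma \ref{basic}(iv),
\begin{equation}\label{cb}
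\sum_Pv'(P)F(P)=0\qquad\mbox{whenever }\deg F\le(1-2\gamma)p.
\end{equation}

{\it Step 3: a component with many points.} Let $C$ be the geometric component of $\Gamma$ through some point of $Y'$. Put $e=\deg C$, $N=|Y'\cap C|$ and $t=\lfloor(1-4\gamma)p\rfloor$. We claim that
\begin{equation}\label{N}
N\ge et\ge0.99pe.
\end{equation}
Recall from \cite{ha} that the dualizing sheaf of $\Gamma$ is $\omega_\Gamma=\mathcal O_\Gamma(d)$ with $d=k+\deg H-4$, and that every section of $\mathcal O_\Gamma(r)$ is the restriction of a form of degree $r$. Let $\varphi:\widetilde C\to\Gamma$ be the normalization of $C$. The trace map $\varphi_*\omega_{\widetilde C}\to\omega_\Gamma$ is an isomorphism at the points of $Y'\cap C$ and is zero outside $C$.

Suppose that $et>N$. Then $H^1(\widetilde C,\omega_{\widetilde C}(t)(-(Y'\cap C)))=0$ by Serre duality. So $\omega_{\widetilde C}(t)$ has a section which is nonzero at exactly one point of $Y'\cap C$. Its trace gives a polynomial of degree at most $t+d\le(1-2\gamma)p$ which is nonzero at exactly one point of $Y'$. This contradicts (\ref{cb}) and proves (\ref{N}). If $e\ge p$, we are in case (b). Assume from now on that $e<p$.

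{\it Step 4: $C$ is a line.} For $F\in\{G,H\}$ consider
\[ (x^p-x)F_x+(y^p-y)F_y+(z^p-z)F_z . \]
This polynomial has degree at most $(1+\gamma)p$. Its restriction to $C$ vanishes to order at least $2$ at every point of $Y'\cap C$, because the gradient of $F$ annihilates the tangent vector along $C$. By (\ref{N}) and B\'ezout's theorem it vanishes on $C$. Hence, near a point of $Y'\cap C$, the vector $(x^p-x,y^p-y,z^p-z)$ is tangent to $C$.

Move that point to the origin and permute the coordinates so that $x$ is a local parameter. Then $y^p-y=(x^p-x)\,dy/dx$, so $y\equiv x\,dy/dx\pmod{x^p}$. Therefore $y\equiv cx\pmod{x^p}$ for a constant $c$. Since $e<p$, the plane $y=cx$ contains $C$. The same argument applies to $z$, so $C$ is a line.

{\it Step 5: the values of $w$ on $C$.} The sheaf $\omega_C(2)$ is trivial. As in Step 3 we obtain a polynomial $R$ of degree at most $d+2\le2\gamma p$ which vanishes on $Y'\setminus C$ and at no point of $Y'\cap C$. The function $Rv'$ is supported on $C$, and by (\ref{cb}) it is orthogonal to all polynomials of degree at most $t$. So it is given on $C$ by a polynomial of degree at most $4\gamma p$. Consequently, on $Y'\cap C$ the function $w$ agrees modulo $p$ with a quotient of two polynomials of degree at most $4\gamma p$.

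If this quotient is constant, then (a) holds, since $|w|<p/2$. If it is not, then $w$ takes each value at most $4\gamma p$ times on $Y'\cap C$. For every real $c$, there are then at least $0.99p-84\gamma p>0.9p$ points of $C$ with $|w(P)-c|>10$. This contradicts Lemma \ref{basic}(iii).
\end{proof}

In case (a) we may subtract $1_L$ from $w$, or add it, according to the sign of the repeated value on the line $L$. We call this a {\it reduction step}. It lowers $\|w\|$ by at least $0.97p$.

\begin{proposition}\label{split}
There are a surface $S$ of bounded degree, possibly empty, a set $\cA$ of at most $1.04p$ lines which are $0.97$-rich, and a set $\cB$ of at most two lines, such that no line of $\cA\cup\cB$ lies in $S$ and
\[ w_S=w_0-\sum_{L\in\cA}1_L+\sum_{L\in\cB}1_L \]
vanishes outside $S$.
\end{proposition}
\begin{proof}
Starting from $w_0$, perform reduction steps as long as possible. Let $w=w_0-\sum c_L1_L$ be the weight at some stage, after $s_+$ subtractions and $s_-$ additions. Then
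\[ (p+1)(p-1-s_++s_-)=\sum_Pw(P)\le\|w\|\le p^2+1-0.97p(s_++s_-). \]
It follows that $s_++s_-\le1.04p$, that $s_-\le0.02p$, and that $\|w^*\|\le3p^2$.

Suppose that a step raises a coefficient $c_L\ge0$. At least $0.97p$ points of $L$ have $w>0$ and lie on no line with a negative coefficient. At these points $w_0>c_L$, so $c_L=0$ and $L$ is $0.97$-rich. Thus all positive coefficients equal $1$ and belong to $0.97$-rich lines. By Lemma \ref{rich}, we have $|w|<p/2$ throughout.

Now let $w$ be the final weight. Suppose that case (b) of Proposition \ref{tri} holds. Then $e\le1.02p$ and $\|w\|\ge0.99p^2$, so at most $0.011p$ steps have been made. The curve therefore contains at least $0.97p^2$ points of $D$. By averaging, some special plane contains at least $0.97(2p-1)>e$ of these. It then contains the whole curve, and hence more than $2p-1$ points of $D$, which is impossible. So $w$ vanishes outside a surface $S$ of degree at most $K_0$.

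Let $\cP$ be the set of lines with $c_L=1$, and let $T\not\subset S$ be a line with $c_T<0$. At least $p-K_0$ points of $T$ lie outside $S\cup\{P_\infty\}$, and each of them is on at least $|c_T|$ lines of $\cP$. Since $|\cP|\le1.04p$, we get $c_T=-1$, and any two or three such lines $T$ have at least $0.9p$ common transversals in $\cP$. Two such lines are skew. Otherwise each transversal would pass through their common point or lie in their common plane, contrary to Lemma \ref{rich}.

If there are three such lines, their common transversals belong to a regulus of a hyperbolic quadric. Every further such line meets at least three of these transversals, and so lies on the quadric. In this case we add the quadric to $S$. In either case at most two lines with negative coefficient are not contained in $S$. Let $\cB$ consist of these, and let $\cA$ consist of the lines of $\cP$ not contained in $S$.
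\end{proof}

\subsection{The part of the graph on the surface}

In what follows, $o(1)$ refers to an arbitrary sequence of regular bent functions with $p\to\infty$. We are free to pass to subsequences.

\begin{proposition}\label{approx}
There is a set $\cL$ of $(1+o(1))p$ lines, at most two through any point and at most two in any plane, such that $\|w_0-\sum_{L\in\cL}1_L\|=o(p^2)$.
\end{proposition}
\begin{proof}
Take $S,\cA,\cB$ and $w_S$ from Proposition \ref{split}, and let $K\ge1$ be an absolute bound for $\deg S$. The lines of $\cA\cup\cB$ meet $S$ in $O(p)$ points. Hence $w_S$ is bounded, and it equals $1_{D\cap S}$ outside a set $E$ of $O(p)$ points.

Call a plane {\it bad} if $w_S^*(\pi)\notin\{0,1\}$. By Lemma \ref{basic}(i), the sum of $|w_S^*|$ over the bad planes is $O(p)$. Let $\Pi$ be the set of planes with $w_S^*(\pi)=1$. By Lemma \ref{basic}(ii), every point lies on $O(p)$ planes of $\Pi$. So all but $O(p^{3/2})$ planes of $\Pi$ contain at most $\sqrt p$ points of $E$.

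If $L\subset\pi\in\Pi$ and $L$ lies in no bad plane, then $w_S(L)=w_S^*(L)\ge1$, so $L$ meets $(D\cap S)\cup E$. We conclude that, for all but $O(p^{3/2})$ planes $\pi\in\Pi$,
\begin{equation}\label{block}
\mbox{all but $O(p^{3/2})$ lines of $\pi$ meet $D\cap S$.}
\end{equation}

{\it Step 1: coplanar rich lines.} Fix $0<\eta<0.1$ and put $\alpha=3^{-K}\eta^2/(2K)$. Consider two intersecting $\alpha$-rich lines of $S$ which do not lie on a common smooth quadric component. Either both lie in a planar component, or their common point lies on two components, or it lies on one of the curves of Lemma \ref{ruled}. By Lemma \ref{rich} there are $O_\eta(p)$ such pairs. A smooth quadric contains no three coplanar lines, and only $O(1)$ lines lie on two components. Therefore only $O_\eta(p)$ planes contain three $\alpha$-rich lines of $S$.

{\it Step 2: most planes of $\Pi$ contain a nearly full line.} Let $\pi\in\Pi$ satisfy (\ref{block}), and suppose that it is not a component of $S$ and contains at most two $\alpha$-rich lines of $S$. Choose lines $\ell_1\ne\ell_2$ in $\pi$ which include these, and put $M_i=\ell_i\setminus(D\cap S)$. Let $C$ be the union of the absolutely irreducible components of $S\cap\pi$ which are defined over $\F_p$ and have degree at least $2$. At most $K\alpha p+O(1)$ points of $D\cap S\cap\pi$ lie outside $C\cup\ell_1\cup\ell_2$.

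If $|M_1|,|M_2|\ge\eta p$, then by Lemma \ref{cheb} at least $(3^{-K}\eta^2-K\alpha-o(1))p^2$ lines of $\pi$ miss $D\cap S$. This contradicts (\ref{block}). Hence $\pi$ contains a $(1-\eta)$-rich line of $S$.

We now let $\eta$ tend to $0$ sufficiently slowly. Let $\cL$ consist of $\cA$ and the $(1-\eta)$-rich lines of $S$. A point on a line of $\cA$ belongs to $D$ unless it lies on $S$ or on a line of $\cB$. So all lines of $\cL$ are $(1-\eta)$-rich, and $|\cL|=O(p)$ by Lemma \ref{rich}. A special plane containing no line of $\cA\cup\cB$ belongs to $\Pi$. Thus $(1-o(1))p^2$ special planes contain a line of $\cL$.

Let $I$ be the number of intersecting pairs in $\cL$. The number of planes containing a line of $\cL$ is $|\cL|(p+1)-I$, and so is the number of points on the lines of $\cL$. Only $o(p^2)$ of these points lie outside $D$. Hence $\cL$ covers all but $o(p^2)$ points of $D$, and if $I=o(p^2)$ we are done.

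{\it Step 3: many intersections.} Suppose that $I\ge cp^2$ for a constant $c>0$. Outside $S$, two lines of $\cA$ can meet only on a line of $\cB$. So $O(p)$ of the intersecting pairs involve $\cA$. By the count in Step 1, applied to $0.9$-rich lines, $S$ has a hyperbolic quadric component $Q$ with a set $X\subseteq D\cap Q$ of at least $c'p^2$ points, each on two lines of $\cL$ contained in $Q$. Here $c'>0$ is a constant.

Consider the pairs $(P,L)\in X\times\cL$. Each $L$ lies in $o(p)$ planes which are not special, and these contain $o(p^2)$ points of $D$. Of the $2p-1$ special planes through $P$, all but $o(p)$ contain one of the two lines of $Q$ through $P$. Each of the remaining planes contains at most two lines of $\cL$. So for all but $o(p^3)$ pairs, $L$ meets a line of $Q$ through $P$.

If $L\not\subset Q$, this happens for only $O(p)$ points $P$. It follows that only $o(p)$ lines of $\cL$ are not contained in $Q$. Then all but $o(p^2)$ points of $D$ lie on $Q$. Since $Q$ has $(p+1)^2$ points, we may replace $\cL$ by one regulus of $Q$.
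\end{proof}

\begin{theorem}\label{sum}
Let $f:\V_2\to\F_p$ be a regular bent function with graph $D$, where $p$ is sufficiently large. There are disjoint multisets $\cP$ and $\cN$ of lines of $\PG(3,p)$ with
\begin{equation}\label{dec}
1_D-1_{\{P_\infty\}}=\sum_{L\in\cP}1_L-\sum_{T\in\cN}1_T .
\end{equation}
Here $t=|\cN|=o(p)$ and $|\cP|=p-1+t$. The members of $\cN$ are distinct and pairwise skew, and each of them meets at least $p$ members of $\cP$.
\end{theorem}
\begin{proof}
Apply reduction steps to $w_0-\sum_{L\in\cL}1_L$, with $\cL$ from Proposition \ref{approx}. The process stops after $o(p)$ steps. The resulting weight satisfies $\|w\|=o(p^2)$, $\|w^*\|\le3p^2$ and $|w|<p/2$. All three cases of Proposition \ref{tri} are excluded, so $w=0$. After cancellation we obtain (\ref{dec}), and summation over all points gives $|\cP|=p-1+t$.

Let $T\in\cN$ have multiplicity $\mu$. Each point of $T$ other than $P_\infty$ lies on at least $\mu$ members of $\cP$. So $\mu=1$, and $T$ meets at least $p$ members of $\cP$. All but $o(p)$ members of $\cP$ are distinct lines of $\cL$. Two lines of $\cN$ therefore have $(1-o(1))p$ common transversals in $\cL$, and hence are skew.
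\end{proof}

\section{The classification of bent functions}\label{class}

We are now ready to prove the main result.

\begin{theorem}\label{main}
The functions {\rm (E), (M), (D), (S)} and {\rm (X)} are bent for every odd prime $p$. There is a constant $p_0$ such that for every prime $p>p_0$, every bent function from $\F_p^2$ to $\F_p$ is equivalent to one of them.
\end{theorem}
\begin{proof}
Bentness is standard for (E) and (M). For (D) we have $\zeta^f=\zeta^{x\sigma(y)}+(\zeta-1)\delta(x)$, so $\cW_f(u,v)/p=\zeta^{-v\sigma^{-1}(u)}+(\zeta-1)\delta(v)$. For (S) we have $\zeta^f=\delta(y)+\sum_s\zeta^{\sigma(s)}\delta(x-sy)$, so $\cW_f(u,v)/p=\delta(u)+\sum_s\zeta^{\sigma(s)}\delta(su+v)$. For (X),
\begin{align*}
\zeta^f={}&\zeta^{xy}+\delta(x)(\zeta^{y-1}-1)+\delta(x-1)(1-\zeta^y)\\
&+\delta(y)(\zeta^x-1)+\delta(y-1)(\zeta-\zeta^x),\\
\cW_f(u,v)/p={}&\zeta^{-uv}+\delta(v)(\zeta^{-u}-1)+\delta(v-1)(\zeta^{-1}-\zeta^{-u})\\
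&+\delta(u)(\zeta^{1-v}-1)+\delta(u-1)(1-\zeta^{-v}).
\end{align*}
In each case $\cW_f(u,v)/p$ is a power of $\zeta$ at every point.

Conversely, let $f$ be bent and $p$ large. By Proposition \ref{sign} we may assume that $f$ is regular, so Theorem \ref{sum} applies. Since $w_0(P_\infty)=-1$ and the lines of $\cN$ are skew, $P_\infty$ lies on exactly one line $T_1\in\cN$ and on no line of $\cP$. The line $T_1$ is vertical or lies in $\pi_\infty$. We distinguish three cases. The first two use only (\ref{dec}), with $\cP$ and $\cN$ disjoint and $\cN$ consisting of skew lines.

{\it Case $t=1$.} The $p$ lines of $\cP$ meet $T_1$ in its $p$ points other than $P_\infty$. Since $w_0$ vanishes on $\pi_\infty\setminus\{P_\infty\}$, these lines are affine and their points at infinity lie on $T_1$. So $T_1\subset\pi_\infty$, and $D$ is a union of $p$ lines with parallel projections and distinct slopes. This is (M).

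{\it Case $t=2$.} Let $\cN=\{T_1,T_2\}$. Each point of $T_2$ lies on exactly one of the $p+1$ lines of $\cP$. As before these lines are affine, and their points at infinity lie on $T_1\cup T_2$.

Suppose that $T_1$ is vertical. Then $T_2\subset\pi_\infty$. We may take $T_1$ to be the $z$-axis and $T_2$ to be the line at infinity of the plane $z=0$. The lines of $\cP$ are then horizontal, with distinct directions, and $p$ of them pass through the $p$ affine points of $T_1$. So $f$ takes $p$ distinct constant values on $p$ punctured lines through the origin. The remaining $p$ points of $D$ lie on the last line of $\cP$. After subtracting a constant we obtain (S).

Suppose that $T_1\subset\pi_\infty$. We may take $T_1$ to be the line at infinity of the plane $y=0$, and $T_2$ to be the line $x=z=0$. One line $L_0\in\cP$ is parallel to $T_2$. The other $p$ lines join the affine points of $T_2$ to distinct points of $T_1$. Hence $f(x,y)=x\sigma(y)$ for $x\ne0$, with $\sigma$ a permutation. The remaining points of $D$ lie on $L_0$, so $f(0,y)$ is a nonzero constant. After scaling we obtain (D).

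{\it Case $t\ge3$.} Three lines of $\cN$ determine a hyperbolic quadric $Q$, with reguli $\cR$ and $\cR'$, where $\cR'$ contains the three lines. All but $o(p)$ members of $\cP$ meet each of them, and so belong to $\cR$. Every line of $\cN$ meets at least three of these at distinct points, so $\cN\subseteq\cR'$.

Let $a$ be the number of lines of $\cR$ which are not in $\cP$. If $a\le2$, add the zero weight $\sum_{L\in\cR'}1_L-\sum_{L\in\cR}1_L$ to the right side of (\ref{dec}). This gives a decomposition in which these $a$ lines are the only negative ones, and we are in one of the previous cases.

Let $a\ge3$. The lines of $\cR\setminus\cP$ meet the lines of $\cN$ in a grid of $at$ points, one of which is $P_\infty$. Each of the other grid points lies on a line of $\cP$ not contained in $Q$. There are at most $|\cP|-(p+1-a)=a+t-2$ such lines, and each meets $Q$ in at most two points. Thus $at-1\le2(a+t-2)$, that is,
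\[ (a-2)(t-2)\le1. \]
So $a=t=3$ and equality holds throughout. The multiset $\cP$ consists of $p-2$ lines of $\cR$ and four secants, which join in pairs the eight grid points other than $P_\infty$.

Next we take duals in (\ref{dec}). Since $w_0^*(\pi_\infty)=-1$, the plane $\pi_\infty$ is tangent to $Q$ at a grid point and contains none of the four secants. Each of the tangent planes at the other eight grid points contains a secant. The secant joining the grid points $(i,j)$ and $(i',j')$ lies in exactly two tangent planes, namely those at $(i,j')$ and $(i',j)$. This exchange preserves the number of points used in each row and each column of the grid. The unused point is therefore the same before and after the exchange, so $\pi_\infty$ is tangent at $P_\infty$.

Up to equivalence, $Q$ is now the surface $z=xy$, with its points labelled by $(x,y)\in(\F_p\cup\{\infty\})^2$. The grid is $\{0,1,\infty\}^2$, and $P_\infty=(\infty,\infty)$. We have $f(x,y)=xy$ whenever $x,y\notin\{0,1\}$. Each secant has $p-1$ points in $D$, so the secants lie above the four lines $x=0$, $x=1$, $y=0$ and $y=1$, one above each.

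The plane $x=0$ meets $Q$ in the two lines labelled $x=0$ and $y=\infty$. So the secant above $x=0$ joins $(0,0)$ or $(0,1)$ to $(1,\infty)$, and has slope $1$. Similarly the secants above $x=1$, $y=0$ and $y=1$ have slopes $0$, $1$ and $0$. Each secant passes through one of the two affine grid points above its line. There are two ways to match the sides of a square with incident corners, and they are exchanged by $x\leftrightarrow y$. One of them gives
\begin{align*}
f(0,y)&=y-1\quad(y\ne1), & f(x,1)&=1\quad(x\ne1),\\
f(1,y)&=0\quad(y\ne0), & f(x,0)&=x\quad(x\ne0).
\end{align*}
This is (X).
\end{proof}

\begin{remark}
For $p\ge7$ the function {\rm (X)} is not affine on any line. Indeed, its graph contains neither a line of $Q$ nor a whole secant, and every other line meets the graph in at most six points. Each function of type {\rm (M), (D)} or {\rm (S)} is affine on some line, and {\rm (E)} is not regular. So {\rm (X)} cannot be omitted from the list.
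\end{remark}

\begin{corollary}
The number of bent functions from $\F_p^2$ to $\F_p$ is
\[ (p+1)\,p!\,p^p+O(p^{c}\,p!) \]
for an absolute constant $c$. In particular, almost all of them are equivalent to Maiorana-McFarland functions.
\end{corollary}
\begin{proof}
For each of the $p+1$ directions, exactly $p!\,p^p$ bent functions are affine on all lines of that direction. A function with this property for two directions is quadratic. The group of equivalences has order $p^{O(1)}$, so the other four types contribute at most $p^{O(1)}p!$ functions.
\end{proof}

\section{Gbent functions in two variables}\label{gb}

The next theorem holds for every odd prime. Together with Theorem \ref{main}, it determines all gbent functions from $\V_2$ to $\Z_{p^k}$ for $p>p_0$ and all $k$. The proof begins with the cyclotomic basis argument of \cite{hmp,mes}. It also uses the theorem of R\'edei and Megyesi \cite{re}, by which the graph of a non-affine function from $\F_p$ to $\F_p$ determines at least $(p+3)/2$ slopes.

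\begin{theorem}\label{gbent}
A function $f:\V_2\to\Z_{p^k}$ is gbent if and only if $f=p^{k-1}a+h$, where $a:\V_2\to\F_p$ is bent and $h:\V_2\to\Z_{p^k}$ has the following property. There is a possibly empty set of parallel lines, on each of which $a$ is affine and $h$ is constant, such that $h$ is constant outside their union.
\end{theorem}
\begin{proof}
Let $f$ be gbent. Write $f=p^{k-1}a+h$ with $0\le h<p^{k-1}$, and put $X_c=h^{-1}(c)$. Then
\[ \cH_f(\uu)=\sum_{0\le c<p^{k-1}}\zeta_q^c\,\cW_{a,X_c}(\uu). \]
The left side has the form $\pm p\zeta_q^j$, and the powers $\zeta_q^c$ form a basis of $\Q(\zeta_q)$ over $\Q(\zeta)$. Hence exactly one term is nonzero, and it has modulus $p$. So $a$ is bent, with constant sign $\epsilon$, and Lemma \ref{count} applies to each $X=X_c$, with $\epsilon_X\in\{0,\epsilon\}$.

Assume that $h$ is not constant, and let $X$ be a nonempty level set. Since (\ref{cnt}) is an integer, parallel lines meet $X$ in the same number of points modulo $p$. The indicator of $X$ has a nonzero Fourier coefficient away from the origin, so in some direction these numbers are not all equal. In that direction they are $0$ or $p$. Thus every level set is a union of parallel lines. As the level sets are disjoint, they have a common direction, and we may assume that $h$ depends only on $y$.

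By (\ref{cnt}) with $\bb=(0,1)$, the support of $\epsilon_X$ has the form $U\times\F_p$. Parseval's identity gives $|U|=|X|/p$. For a line $y=s$ in $X$ and $u\notin U$, Fourier inversion gives $\sum_x\zeta^{a(x,s)-ux}=0$. So $x\mapsto a(x,s)-ux$ is a permutation, and all slopes determined by $a(\cdot,s)$ lie in $U$. If $|U|<p/2$, then $a(\cdot,s)$ is affine. This applies to all level sets with at most one exception, as required.

Conversely, let $a$ be bent and affine on a line $\ell$. By Lemma \ref{count}, $a$ is regular, and all $p$ non-vertical planes containing the graph of $a|_\ell$ are special. So $\cW_{a,\ell}(\uu)=\cW_a(\uu)$ if $a(\xx)-\uu\cdot\xx$ is constant on $\ell$, and $\cW_{a,\ell}(\uu)=0$ otherwise. For a given $\uu$, the first alternative holds for at most one line of a parallel class, since a plane contains at most $2p-1$ points of the graph. Let $h$ take the value $c_\ell$ on each of the chosen lines $\ell$ and the value $c_0$ elsewhere. Then
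\[ \cH_f(\uu)=\zeta_q^{c_0}\cW_a(\uu)+\sum_\ell(\zeta_q^{c_\ell}-\zeta_q^{c_0})\cW_{a,\ell}(\uu) \]
is a root of unity times $\cW_a(\uu)$, and $f$ is gbent.
\end{proof}

\end{document}
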